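# Non-round mean convex λ-spheres for λ of order √(log n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Lai and Wei constructed a non-round, embedded, mean convex λ-hypersurface diffeomorphic to $S^n$ for every $\lambda\ge4\sqrt{(n-1)/5}$. We lower this threshold to $(\sqrt2+o(1))\sqrt{\log n}$, and to an absolute constant if mean convexity is not required. For hypersurfaces of revolution we lower it to $2\sqrt{(n-1)/3}$ in every dimension, obtain arbitrarily many examples as λ grows, and prove that the new threshold is asymptotically optimal in that class.

## 1. Introduction

A closed embedded hypersurface $\Sigma^n\subset\mathbb R^{n+1}$, $n\ge2$, with outward unit normal $\mathbf n$ is a *λ-hypersurface* [4, 9] if
$$H=\lambda+\langle X,\mathbf n\rangle. \tag{1}$$
Round spheres have $H>0$, and the sign of λ agrees with [3]. We call Σ a *λ-sphere* if it is diffeomorphic to $S^n$. It is *mean convex* if $H>0$ and *star-shaped* if $\langle X,\mathbf n\rangle>0$. For $\lambda>0$, star-shaped implies mean convex.

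**Known results.** For $\lambda=0$, mean convex examples are round (Huisken [7]), and so are all 0-spheres in $\mathbb R^3$ (Brendle [1]). For $-2/\sqrt{n+2}<\lambda<0$ there are non-round convex λ-spheres (Cheng–Lai–Wei [2]). For $\lambda>0$, closed convex λ-hypersurfaces are round (Heilman [6]), and there are closed examples of non-spherical topology (see [8, 12]). The best existence result I know for λ-spheres with $\lambda>0$ is the following.

> **Theorem (Cheng–Lai–Wei [3]).** If $\lambda\ge4\sqrt{(n-1)/5}$, there is a non-round, mean convex, $O(n)$-invariant λ-sphere in $\mathbb R^{n+1}$.

**New results.** The main theorem changes the order of growth of the threshold.

**Theorem 1.**

(a) *For every $K>\sqrt2$ there is $n_0$ such that, for all $n\ge n_0$ and all*
$$\lambda\ge K\sqrt{\log n},$$
*there is a non-round mean convex λ-sphere in $\mathbb R^{n+1}$. If moreover $\lambda\le2\sqrt{(n-1)/3}$, there are at least $c_K\lambda^2$ pairwise non-congruent star-shaped ones, where $c_K>0$.*

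(b) *There is an absolute constant Λ such that a non-round λ-sphere exists for all $n\ge2$ and all $\lambda\ge\Lambda$.*

The next theorem improves [3] in every dimension.

**Theorem 2.** *Let $n,k\ge2$ and*
$$\lambda>(2k-2)\sqrt{\frac{n-1}{2k-1}}.$$
*Then there is a mean convex $O(n)$-invariant λ-sphere whose radius function has exactly $k$ local maxima. Hence there are at least $k-1$ pairwise non-congruent non-round examples.*

So there is one example for $\lambda>2\sqrt{(n-1)/3}$, and there are two for $\lambda>4\sqrt{(n-1)/5}$. The first of these thresholds is asymptotically sharp, which shows that Theorem 1 requires a different symmetry.

**Theorem 3.** *For every $c_0<2/\sqrt3$ there is $n_1$ such that, if $n\ge n_1$ and $0<\lambda\le c_0\sqrt n$, every mean convex $O(n)$-invariant λ-sphere in $\mathbb R^{n+1}$ is round.*

Finally, mean convex examples occur at some bounded values of λ in all dimensions.

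**Theorem 4.** *For every $n\ge2$ there are non-round star-shaped λ-spheres in $\mathbb R^{n+1}$ with λ arbitrarily close to $2/\sqrt3$.*

Each of our examples has a negative sectional curvature somewhere, so none is isometric to a round sphere. The constants $n_0,n_1,\Lambda$ are not computed. We do not decide whether $\sqrt{\log n}$ can be replaced by a constant in Theorem 1(a).

**Method and credit.** We use $O(p)\times O(m+1)$ symmetry, an ansatz familiar from self-shrinkers and λ-hypersurfaces [5, 12]. In Theorem 1, $m$ is proportional to $\lambda^2$. Counting oscillations with a monotone energy is modelled on the theory of radial nodal solutions [10], and our energy is a Gaussian version of Delaunay's first integral. The linearisation at the cylinder and the mean convexity argument in Theorem 2 come from [3]. The zero count used there in fact holds as soon as $\lambda>2\sqrt{(n-1)/3}$.

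Throughout, $\lambda>0$.

## 2. The profile equation

Write $n=p+m$ with $p,m\ge1$. For $X=(X_1,X_2)\in\mathbb R^p\times\mathbb R^{m+1}$ put $x=|X_1|$ and $r=|X_2|$. A curve in the $(x,r)$ quadrant with unit tangent $(\cos\beta,-\sin\beta)$ and normal $(\sin\beta,\cos\beta)$ generates a hypersurface with principal curvatures
$$\dot\beta,\qquad \frac{\sin\beta}{x}\ \ (p-1\text{ times}),\qquad \frac{\cos\beta}{r}\ \ (m\text{ times}).$$
Dots denote arclength derivatives. The support function is $h=\langle X,\mathbf n\rangle=x\sin\beta+r\cos\beta$. With
$$a(x)=x-\frac{p-1}{x},\qquad g(r)=\frac mr-r,$$
equation (1) becomes
$$\dot x=\cos\beta,\qquad \dot r=-\sin\beta,\qquad \dot\beta=\lambda+a(x)\sin\beta-g(r)\cos\beta. \tag{2}$$
Where $|\beta|<\pi/2$, the curve is a graph $r=u(x)$ with $u'=-\tan\beta$, and
$$u''=(1+u'^2)\Big(au'+g(u)-\lambda\sqrt{1+u'^2}\Big),\qquad h=(u-xu')\cos\beta. \tag{3}$$
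The function $a$ is increasing and vanishes at $x_0=\sqrt{p-1}$. It satisfies $a(x)\ge x-x_0$ for $x\ge x_0$.

Two solutions are the sphere of radius $R$, where $R(R+\lambda)=n$, and the cylinder $u\equiv C$, where $g(C)=\lambda$. Note that $C<R$. Put
$$\mu=-g'(C)=1+\frac m{C^2}=2+\frac\lambda C,\qquad\text{so that}\qquad \frac{\lambda^2}{m}=\frac{(\mu-2)^2}{\mu-1}. \tag{4}$$
Thus $\mu>2$ is an increasing function of $\lambda^2/m$.

For $\delta>0$ let $u_\delta$ be the positive solution of (3) with $u(0)=\delta$, $u'(0)=0$, on its maximal interval $[0,b)$. Near $x=0$, with $\phi=\sin\beta$, it is obtained by the contraction principle from
$$\phi(x)=x^{1-p}\int_0^x t^{p-1}\Big(\lambda+t\phi-g(u)\sqrt{1-\phi^2}\Big)dt,\qquad u(x)=\delta-\int_0^x\frac{\phi\,dt}{\sqrt{1-\phi^2}}.$$
Hence it depends smoothly on $(\lambda,\delta)$ in $C^2$ on compact subintervals of $[0,b)$, and $pu''(0)=g(\delta)-\lambda$.

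At a critical point $x>0$ we have $u''=g(u)-\lambda$. By uniqueness, all critical points of a nonconstant solution are nondegenerate. Minima lie below $C$ and maxima lie above $C$. A *neck* is a local minimum in $(0,b)$, and $N=N(\lambda,\delta)$ is the number of necks. At any local minimum, including one at $x=0$, the sectional curvature $\dot\beta\cos\beta/r$ is negative.

As $\delta\to C$, the function $(u_\delta-C)/(\delta-C)$ converges in $C^2_{\rm loc}[0,\infty)$ to the solution of
$$v''-av'+\mu v=0,\qquad v(0)=1,\quad v'(0)=0.$$
In terms of Kummer's function,
$$v=M\big(-\tfrac\mu2,\tfrac p2,\tfrac{x^2}2\big),\qquad v'=-\tfrac{\mu x}{p}\,M\big(1-\tfrac\mu2,\tfrac p2+1,\tfrac{x^2}2\big).$$
For $A<0<B$, the function $M(A,B,\cdot)$ has exactly $\lceil-A\rceil$ positive zeros [11, §13.9(i)]. Therefore
$$v'\text{ has exactly }\lceil\mu/2\rceil-1\text{ positive zeros, all simple.} \tag{5}$$

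The following lemma rules out further necks.

**Lemma 5.** *Let $0<\gamma\le C/\pi$. Suppose a solution of (3) satisfies, at some $\bar x$,*
$$a(\bar x)>2\pi\mu\gamma+1/\gamma,\qquad \beta>0,\qquad C-u\le\gamma\beta.$$
*Then $u'<0$ and $u\ge C/2$ for all $x\ge\bar x$ in its domain.*

*Proof.* Consider a point $x\ge\bar x$ where $\beta>0$ and $C-r\le\gamma\beta$. There $r\ge C/2$. Since $|g'|\le4\mu$ on $[C/2,C]$,
$$g(r)-\lambda\le4\mu\gamma\beta\le2\pi\mu\gamma\sin\beta.$$
By (2), $\gamma\dot\beta>\sin\beta=\frac{d}{ds}(C-r)>0$. So both inequalities persist. ∎

## 3. A shooting principle

Let
$$\omega(r)=r^me^{-r^2/2},\qquad W(r)=\int_0^r\omega,\qquad F=\omega-\lambda W.$$
Since $F'=\omega(g-\lambda)$, the function $F$ increases from $0$ on $(0,C)$ and then decreases to a negative limit. Let $D>C$ be its positive zero. Define the energy
$$E=\omega(u)\cos\beta-\lambda W(u)\le F(u).$$
By (2),
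$$E'=-a\,\omega(u)\,\frac{\sin^2\beta}{\cos\beta}. \tag{6}$$
For a nonconstant solution, $E$ strictly increases before $x_0$, strictly decreases after $x_0$, and stays below $F(C)$. At a neck, $E=F(u)>0$.

Call $(\lambda,\delta)$ *admissible* if $\delta\ne C$, $b>x_0$ and $E(x_0)>0$. This is an open condition. It holds whenever $b>x_0$ and $u_\delta$ is nonconstant with a local minimum in $[0,b)$.

**Lemma 6.** *Fix λ and $0<e<F(C)$. There is $\sigma>0$, valid also for nearby λ, with the following property. If $x_0\le x'<x''$ are consecutive critical points and $0\le E\le e$ on $[x',x'']$, then $E(x')-E(x'')\ge\sigma$.*

*Proof.* Choose $d\in(0,C)$ with $F\ge e+d$ on $I=[C-d,C+d]$. The two critical values lie on opposite sides of $C$ and have $F\le e$. So $u$ crosses all of $I$. During the crossing,
$$\omega(1-\cos\beta)=F-E\ge d,\qquad \omega\cos\beta\ge\lambda W.$$
Hence $c\le|u'|\le1/c$ there, for a constant $c>0$. The crossing occupies an $x$-interval of length at least $2dc$, on which (6) gives $-E'\ge c'(x-x_0)$ with $c'>0$. Integrating proves the lemma. ∎

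We say that $u_\delta$ *closes* if $b<\infty$, $u_\delta(x)\to0$ as $x\to b$, and its graph generates a smooth λ-sphere.

**Lemma 7.** *At an admissible parameter, $N$ has a finite value $N_0$, and one of the following holds.*

1. *$N=N_0$ for all nearby parameters.*
2. *The solution closes, and $N\in\{N_0,N_0+1\}$ for all nearby parameters.*

*Proof.* Suppose $E(\bar x)<0$ for some $\bar x\in(x_0,b)$. We may take $\bar x$ noncritical. Nearby solutions also have $E(\bar x)<0$, so they have no neck beyond $\bar x$. The critical points in $[0,\bar x]$ are nondegenerate, and alternative 1 follows.

Otherwise $E>0$ on $[x_0,b)$. There we have $u<D$ and $\cos\beta>\lambda W(u)/\omega(u)$. By Lemma 6 there are finitely many critical points. So $u$ is eventually monotone, with a limit $\ell\in[0,D]$.

Suppose $b=\infty$. From $\beta'=\lambda\sec\beta+a\tan\beta-g(u)$ we get
$$|\beta'+g(u)-\lambda|\le(\lambda+a)|u'|\qquad(x>x_0).$$
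Divide by $a$ and integrate from $x_0+1$. The integral of $|u'|$ is finite, and the integrals of $\beta'/a$ are bounded, by integration by parts. So the integrals of $(g(u)-\lambda)/a$ are bounded. Since $\int^\infty dx/a=\infty$, this forces $\ell=C$. But then $E\to F(C)$ along a sequence on which $u'\to0$, contradicting $E\le E(x_0)<F(C)$.

Thus $b<\infty$. If $\ell>0$, the slope is bounded and the solution extends past $b$. So $\ell=0$.

Near $b$, use $r$ as the variable. Then (2) gives
$$\omega(r)\cos\beta=\int_0^r\omega\,(\lambda+a\sin\beta)\,dr.$$
Hence $\beta\to\pi/2$, and both $\cos\beta/r$ and $d(\cos\beta)/dr$ tend to $(\lambda+a(b))/(m+1)$. The generated hypersurface is therefore $C^2$ at $r=0$. It is compact and embedded, and it is smooth by elliptic regularity. Its profile meets the two axes orthogonally, so a constant speed parametrisation by a quarter circle gives an equivariant diffeomorphism with $S^n$. The solution closes.

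Finally, fix $e\in(E(x_0),F(C))$ and take σ from Lemma 6. Since $E\to0$ at $b$, we can choose $\bar x>x_0$ beyond all critical points with $E(\bar x)<\sigma$. Nearby solutions have $E\le e$, $E(\bar x)<\sigma$, and exactly $N_0$ necks before $\bar x$. By Lemma 6 they cannot have two necks after $\bar x$. ∎

**Proposition 8.** *Suppose a continuous path of admissible parameters has $N\le i$ at one end and $N\ge i+1$ at the other. Then some solution on the path closes and has exactly $i$ necks.*

*Proof.* By Lemma 7, $\{N\ge i+1\}$ is a nonempty proper open subset of the parameter interval. At a boundary point, $N\le i$ and $N$ is not locally constant. So alternative 2 holds there, with $N_0=i$. ∎

## 4. Proofs of Theorems 2 and 4

**Proof of Theorem 2.** Take $p=1$ and $m=n-1$. By (4), the hypothesis says $\mu>2k$. Here $x_0=0$ and $E(0)=F(\delta)$, so every $\delta\in(0,C)\cup(C,D)$ is admissible.

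As $\delta\to0$ or $\delta\to D$, we have $E(0)\to0$. Since $0$ is a critical point and $E>0$ at any neck, Lemma 6 gives $N=0$ for δ near $0$ or $D$.

For δ near $C$, (5) gives at least $k$ positive critical points. The first is a maximum if $\delta<C$ and a minimum if $\delta>C$.

- If $k=2i+2$, then $N\ge i+1$ for δ slightly below $C$. Apply Proposition 8 in $(0,C)$.
- If $k=2i+1$, then $N\ge i+1$ for δ slightly above $C$. Apply Proposition 8 in $(C,D)$.

In each case we obtain a closing solution with $i$ necks, whose even extension has exactly $k$ maxima.

For mean convexity we follow [3]. At the poles, $H=\lambda+b>0$. At any other minimum point of $H$,
$$0=\dot h=\dot\beta\,(x\cos\beta-r\sin\beta).$$
If $\dot\beta=0$, then $H=m\cos\beta/r>0$. Otherwise $x=r\tan\beta$, and $H=\lambda+r/\cos\beta>0$.

The hypothesis for $k$ implies that for $2,\dots,k-1$. A non-round closed hypersurface of revolution has only one axis, so these $k-1$ examples are pairwise non-congruent. ∎

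**Proof of Theorem 4.** Take $m=1$ and $p=n-1$, so that $\mu=4$ at $\lambda=2/\sqrt3$. Choose any $0<\lambda_-<2/\sqrt3<\lambda_+$. By (5), $v'$ has a positive zero for every $\lambda\in[\lambda_-,\lambda_+]$. It has exactly one at $\lambda_-$ and at least two at $\lambda_+$.

At $\lambda_-$ we have $\Gamma(-\mu/2)>0$. For $B>0$ and $A\notin\{0,-1,\dots\}$, one has $M(A,B,s)\sim\Gamma(B)e^ss^{A-B}/\Gamma(A)$ as $s\to\infty$ [11, §13.7(i)]. Hence $v\to+\infty$ and $v'/v\to+\infty$.

Fix $\bar x>x_0$ beyond the first positive zero of $v'$ for all $\lambda\in[\lambda_-,\lambda_+]$, and beyond the second at $\lambda_+$. Take it so large that at $\lambda_-$, with $\gamma=C/\pi$,
$$a(\bar x)>2\pi\mu\gamma+1/\gamma,\qquad 0<v(\bar x)<\gamma v'(\bar x).$$
For small $t>0$, the path $\lambda\mapsto(\lambda,C(\lambda)-t)$ is admissible. It has $N=0$ at $\lambda_-$ by Lemma 5, and $N\ge1$ at $\lambda_+$. Proposition 8 gives a closing solution without necks.

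This solution is not round, since $u''(0)>0$. It has a maximum before $\bar x$ and decreases afterwards, so $h>0$ for $x\ge\bar x$. On $[0,\bar x]$ it is $C^1$-close to the cylinder, so $h>0$ there too. ∎

## 5. Proof of Theorem 1

We construct profiles that decrease everywhere outside a bounded window around $x_0$. Inside the window they oscillate with amplitude exponentially small in $\lambda^2$.

### 5.1 Constants and a linear lemma

Fix $\eta\in(0,1/10]$. Choose an integer $j\ge2$ so large that
$$\nu:=\frac{\eta^2(4j-3)}{40}\ge4,\qquad (1-\eta)^{\nu-4}\le\frac{\eta^2}{20}.$$
Put $J=[4j+\frac12,\,4j+\frac32]$.

For a nonzero solution of $V''-2tV'+\mu V=0$, the polar (Prüfer) angle ϑ of $(V,-V')$ satisfies
$$\vartheta'=\mu\cos^2\vartheta+2t\sin\vartheta\cos\vartheta+\sin^2\vartheta. \tag{7}$$
Let $\vartheta_k$ be the angle of the Hermite polynomial $H_k$, which solves the equation with $\mu=2k$. Normalise it by $\vartheta_k(-\infty)=0$. Since $H_k$ has $k$ simple real zeros and $\tan\vartheta_k\sim-k/t$, we can fix $L\ge(4j+2)/\eta$ such that, for $k\in\{2j,2j+1\}$,
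$$0<\vartheta_k<\tfrac\pi4\quad(t\le-L+2),\qquad k\pi-\tfrac\pi4<\vartheta_k<k\pi\quad(t\ge L).$$

**Lemma 9.** *If $\mu\in J$ and ϑ solves (7) with $0\le\vartheta(-L)\le\pi/4$, then*
$$2j\pi<\vartheta(L+2)<2j\pi+\tfrac{3\pi}4.$$

*Proof.* For $k\in\{2j,2j+1\}$ put $d=\operatorname{sign}(\mu-2k)(\tan\vartheta-\tan\vartheta_k)$. Then
$$d'=|\mu-2k|+(2t+\tan\vartheta+\tan\vartheta_k)\,d,\qquad |\mu-2k|\ge\tfrac12.$$
On $[-L,-L+2]$, the strip $0\le\vartheta\le\pi/4$ is forward invariant under (7). There $d>-1$, and $d'\ge1/2$ whenever $d\le0$. So $d(-L+2)>0$. The right side of (7) is nondecreasing in μ, so $\vartheta_{2j}\le\vartheta\le\vartheta_{2j+1}$ for all $t\ge-L+2$.

On $[L,L+2]$, the level $2j\pi$ can be crossed only upwards, and the level $2j\pi+3\pi/4$ only downwards. If the conclusion fails, then $\vartheta\in[k\pi-\pi/4,k\pi]$ on all of $[L,L+2]$ for one of the two values of $k$. For that $k$ we have $0\le d<1$ and $d'\ge1/2$ on an interval of length 2, which is impossible. ∎

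In §5.2 and §5.3 we assume that
$$\lambda\le2\sqrt{(n-1)/3},\qquad m\text{ is an integer for which }\mu\in J,\qquad p=n-m. \tag{8}$$
We also assume that λ is *large*, meaning larger than a constant that depends only on η, and not on $n$ or $m$.

By (4), $\lambda^2/m>4j-3$. Hence
$$m\le\frac{\lambda^2}4,\qquad x_0^2\ge\frac23(n-1)\ge\frac{\lambda^2}2, \tag{9}$$
and $C=\lambda/(\mu-2)$ is large. The window has endpoints $x_-=x_0-L$ and $x_+=x_0+L+2$.

Put $\tau=x_0-x$ and $\alpha(\tau)=-a(x)=\tau(1+x_0/x)$. For $0\le\tau\le x_0/2$,
$$2\tau\le\alpha\le3\tau,\qquad 2\le\alpha_\tau\le5.$$
Since $\alpha(x_0/2)=3x_0/2>1.06\lambda$, these bounds hold on $[0,\tau+1]$ whenever $\alpha(\tau)\le\lambda$. Define $\tau_1>\tau_2>\tau_3$ by $\alpha(\tau_i)=(1-i\eta)\lambda$, and set
$$\varepsilon=\exp\Big(-(1-2\eta)\big(\tau_3^2-(L+1)^2\big)\Big). \tag{10}$$
Since $\tau_3\ge\lambda/5$, we have $\lambda\varepsilon\to0$ as $\lambda\to\infty$.

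### 5.2 The key estimate

**Lemma 10.** *Let $u$ solve (3) on $[0,x_-]$, with $u'<0$ on $(0,x_-)$ and $u(x_-)\ge C-1$. Then:*

(a) *$\sin\beta<\eta$ at $x_-$.*

(b) *If $u-C\le-u'$ at $x_-$, then $|u-C|+|u'|\le5\varepsilon$ at $x_-$.*

*Proof.* We work backwards, in the variable $\tau\ge L$. Put $\phi=\sin\beta\in[0,1)$, $w=u-C$ and $G=\lambda-g(u)$. Then
$$w_\tau=\tan\beta,\qquad G_\tau=\Big(1+\frac m{u^2}\Big)\tan\beta,\qquad \phi_\tau=\alpha\phi-G\cos\beta-\lambda(1-\cos\beta). \tag{11}$$
We will use $1-\cos\beta\le\phi^2$ and $w\le\max(G,0)$. Convexity of $g$ gives $G\le\mu w$.

*Step 1: a bound for $G$.* Fix $\tau\in[L,\tau_1]$ and put $A=\alpha(\tau)+5$. Since $G$ is increasing, on $[\tau,\tau+1]$ we have
$$\phi_\tau\le A\phi-\min(G(\tau),\lambda).$$
Integrate, using $\phi(\tau+1)\ge0$ and $(1-e^{-A})/A\ge1/(A+1)$. This gives, at τ,
$$\min(G,\lambda)\le(\alpha+6)\phi\le(1-\eta/2)\lambda.$$
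Consequently $G\le2\alpha\phi$ and $m/u>\lambda-G\ge\eta\lambda/2$. The latter gives
$$\frac m{u^2}\ge\frac{\eta^2\lambda^2}{4m}\ge10\nu.$$
Therefore $dG/d\alpha\ge2\nu\phi\ge\nu G/\alpha$, so $G/\alpha^\nu$ is nondecreasing on $[L,\tau_1]$. Since $\alpha(\tau_2)/\alpha(\tau_1)\le1-\eta$, we obtain
$$G\le\lambda\Big(\frac{\alpha}{(1-\eta)\lambda}\Big)^{\nu}\le(1-\eta)^{\nu-4}\frac{\alpha^2}\lambda\le\frac{\eta^2\alpha^2}{20\lambda}\qquad\text{on }[L,\tau_2]. \tag{12}$$

*Step 2: $\phi<\eta\alpha/\lambda$ on $[L,\tau_3]$.* At a point of $[L,\tau_2]$ where $\phi=\eta\alpha/\lambda$, (11) and (12) give
$$\phi_\tau\ge\Big(\eta-\frac{\eta^2}{20}-\eta^2\Big)\frac{\alpha^2}\lambda>\frac{5\eta}\lambda\ge\Big(\frac{\eta\alpha}{\lambda}\Big)_\tau.$$
So if the claim fails, then $\phi\ge\eta\alpha/\lambda\ge\eta/2$ throughout $[\tau_3,\tau_2]$. This interval has length at least $\eta\lambda/5$, so $w(\tau_2)\ge-1+\eta^2\lambda/10$. But (12) gives $w(\tau_2)\le\eta^2\lambda/20$. For large λ this is a contradiction. In particular, (a) holds.

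*Step 3: exponential growth in τ.* On $[L,\tau_3]$, Step 2 gives $\cos\beta\ge1/2$ and
$$w_\tau\le2\phi,\qquad \phi_\tau\ge(1-\eta)\alpha\phi-\mu w\cos\beta. \tag{13}$$
Also $\eta\alpha\ge2\eta L\ge2\mu$. So wherever $w\le2\phi$,
$$\phi_\tau\ge(1-2\eta)\alpha\phi. \tag{14}$$
Under the hypothesis of (b), $w\le2\phi$ holds at $\tau=L$. At a point where $w=2\phi$ we have $\phi>0$, since $u$ is not the cylinder. There $(2\phi-w)_\tau>0$ by (13) and (14). Thus $w\le2\phi$, and hence (14), hold on all of $[L,\tau_3]$.

Integrating (14), with $\alpha\ge2\tau$ and $\phi(\tau_3)\le1$, gives $\phi\le\varepsilon$ on $[L,L+1]$. Hence $|u'(x_-)|\le2\varepsilon$ and $w(L)\le2\varepsilon$.

If $w(L)<-3\varepsilon$, then $w<-\varepsilon$ on $[L,L+1]$. By (13), $\phi_\tau\ge\mu\varepsilon/2>\varepsilon$ there, contradicting $0\le\phi\le\varepsilon$. This proves (b). ∎

### 5.3 The construction

**Proposition 11.** *Under (8), with λ large, some $u_\delta$ closes and has exactly $j$ necks. It satisfies $u'\le0$ outside $[x_-,x_+]$ and $|u-C|+|u'|\le A_\eta\varepsilon$ on $[x_-,x_+]$, where $A_\eta$ depends only on η.*

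*Proof.* For $\delta>C$ let $\Theta_\delta(x)$ be the continuous polar angle of $(u_\delta-C,-u_\delta')$, with $\Theta_\delta(0)=0$. It crosses multiples of π only upwards. Odd multiples correspond to necks, and even multiples to maxima.

*Step 1: the parameter interval.* Let $\mathcal S$ be the open set of $\delta>C$ for which $b>x_-$, $u_\delta'<0$ on $(0,x_-]$, and $u_\delta(x_-)>C-1$.

The quotient $z=-v'/v$ satisfies $z'=\mu+az+z^2$, and it is small and positive for small $x>0$. On $(0,x_-]$ we have $a\le-2L<-\mu-1$, so $z$ stays in $(0,1)$. Thus every δ slightly above $C$ lies in $\mathcal S$ and has $\Theta_\delta(x_-)<\pi/4$.

On the other hand, $R\notin\mathcal S$. Indeed, $R\ge\lambda/2$ by (8), and so by (9)
$$x_0^2-R^2=\lambda R-m-1\ge\tfrac12\lambda R-1>2LR+L^2.$$
This says $R<x_-$. Hence $\mathcal S$ has a component $(C,\delta_1)$ with $\delta_1\le R$.

For $\delta\in(C,\delta_1)$, the arc over $[0,x_-]$ has length at most $x_-+R$ and satisfies $C-1<r\le R$ and $0\le\beta<\pi/2$. At its endpoint, $\sin\beta<\eta$ by Lemma 10(a). Let $\delta\uparrow\delta_1$. By continuous dependence for (2), the curve for $\delta_1$ reaches $x=x_-$ and satisfies the corresponding weak inequalities.

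If $\beta=0$ or $\beta=\pi/2$ at an interior point of this limit arc, then $\dot\beta=0$ there. By uniqueness the curve would be the cylinder or a vertical line, which it is not. So $u_{\delta_1}$ satisfies the hypotheses of Lemma 10.

Since $\delta_1\notin\mathcal S$, either $u_{\delta_1}(x_-)=C-1$ or $x_-$ is a neck. Lemma 10(b) excludes the first case. Therefore $\Theta_{\delta_1}(x_-)=\pi$.

Let $\delta_0$ be the largest $\delta\in(C,\delta_1)$ with $\Theta_\delta(x_-)=\pi/4$. For $\delta\in[\delta_0,\delta_1]$ we have $\Theta_\delta(x_-)\in[\pi/4,\pi]$, so Lemma 10(b) applies.

*Step 2: crossing the window.* Let $\delta\in[\delta_0,\delta_1]$, $w=u_\delta-C$ and $t=x-x_0\in[-L,L+2]$. As long as $|w|+|w'|\le1$, equation (3) reads
$$w''=\big(2t+O(1/\lambda)\big)w'-\mu w+O(\lambda)(w^2+w'^2),$$
with constants depending only on η. The initial size $\varepsilon_0=(|w|+|w'|)(x_-)$ lies in $(0,5\varepsilon]$, and $\lambda\varepsilon\to0$.

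By Gronwall's inequality, the solution exists across the window and satisfies $|w|+|w'|\le A_\eta\varepsilon$. Moreover, $w/\varepsilon_0$ differs in $C^1$ by $o(1)$ from the solution of $V''-2tV'+\mu V=0$ with the same initial data, uniformly as $\lambda\to\infty$.

The inequalities in Lemma 9 hold with a uniform margin, by compactness. Solutions of (7) are ordered, and (7) is π-periodic in ϑ. For large λ we conclude that
$$\Theta_\delta(x_+)>2j\pi\quad\text{for all }\delta\in[\delta_0,\delta_1], \tag{15}$$
$$\Theta_{\delta_0}(x_+)<2j\pi+\tfrac{3\pi}4,\qquad \Theta_{\delta_1}(x_+)>(2j+1)\pi. \tag{16}$$

*Step 3: shooting.* By (15), every $\delta\in[\delta_0,\delta_1]$ gives a neck, so it is admissible. By (16), $N\ge j+1$ at $\delta_1$.

At $\delta_0$ there are exactly $j$ necks before $x_+$. At $x_+$ we have $\beta>0$ and $C-u<\tan\beta\le2\beta$. Also $a(x_+)\ge2L\ge20\mu$. Lemma 5 with $\gamma=2$ shows that there are no further necks, so $N=j$ at $\delta_0$.

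Proposition 8 gives a closing solution with exactly $j$ necks. By (15), all $j$ necks and the maximum following the last one occur before $x_+$. So $u'<0$ after $x_+$. Before $x_-$ we have $u'\le0$ by construction. ∎

### 5.4 Conclusion

If $\lambda>2\sqrt{(n-1)/3}$, both existence statements follow from Theorem 2. So assume $\lambda\le2\sqrt{(n-1)/3}$.

By (4), the condition $\mu\in J$ says that $m$ lies in an interval of length $2c_\eta\lambda^2$, for some $c_\eta>0$. For large λ there are at least $c_\eta\lambda^2$ such integers. Proposition 11 gives a non-round λ-sphere for each of them. Taking $\eta=1/10$ proves (b).

These examples are pairwise non-congruent. The $m$ principal curvatures $\cos\beta/r$ are positive, and just after a neck the other $p$ are negative. So $p=n-m$ is the largest number of negative principal curvatures at a point.

For (a), choose η so small that
$$\theta:=(1-2\eta)(1-4\eta)^2K^2/4>1/2.$$
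Let $\lambda\ge K\sqrt{\log n}$ with $n$ large, and put $\bar\tau=\frac12(1-4\eta)K\sqrt{\log n}$. By (9), $\bar\tau/x_0\to0$. Hence
$$\alpha(\bar\tau)=(2+o(1))\bar\tau\le(1-3\eta)\lambda.$$
So $\tau_3\ge\bar\tau$, and (10) gives $\varepsilon\le e^{(L+1)^2}n^{-\theta}$. On the window,
$$x|u'|\le(\sqrt n+L+2)A_\eta\varepsilon\longrightarrow0,$$
while $u\ge C-1\ge1$. By (3), $h>0$ there. Outside the window $u'\le0$, so again $h>0$, and $h=b>0$ where $r=0$. The examples are therefore star-shaped, and $H>\lambda>0$. ∎

## 6. Proof of Theorem 3

Suppose there are non-round examples along a sequence $n\to\infty$. Take $p=1$ and $m=n-1$, and let $x$ be the signed coordinate along the axis, so that $a(x)=x$. By (4), after passing to a subsequence,
$$\lambda/C=\mu-2\to c\in[0,2),\qquad C\to\infty.$$

*Step 1: the profile is a graph with a local minimum.* Since the profile is embedded, the turning tangent theorem shows that β goes from $-\pi/2$ at the left pole to $\pi/2$ at the right pole. At the poles $\dot\beta=H/n>0$. At any other point with $\cos\beta=0$, we have $\dot\beta=H>0$. So $|\beta|<\pi/2$ between the poles, and the profile is a graph $r=u(x)$.

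Differentiating (2) gives
$$\ddot\beta=(x\cos\beta+g\sin\beta)\dot\beta-\frac m{r^2}\sin\beta\cos\beta. \tag{17}$$
With $\rho=\omega(r)e^{-x^2/2}$, this says $\frac d{ds}(\rho\dot\beta)=-\rho\,mr^{-2}\sin\beta\cos\beta$. If $u$ had no local minimum, then $\rho\dot\beta$ would increase from $0$ and then decrease to $0$. The hypersurface would be convex, and hence round by Heilman's theorem [6].

So $u$ has a local minimum. After a reflection, the last one is at some $x_1\ge0$. Let $x_2>x_1$ be the last maximum, and let $b$ be the right pole.

*Step 2: a curvature bound.* Put $\kappa=\dot\beta$ and $q=\kappa r/\cos\beta$. We claim that $q\le1$ on $[x_2,b)$.

Let $Y=x-r\tan\beta$ and $\Psi=Y'=(1-q)/\cos^2\beta$. By (2),
$$q=\lambda r/\cos\beta+x(x-Y)+r^2-m.$$
Using $(r/\cos\beta)'=-\Psi\sin\beta$, we find
$$q'=Y-(x+\lambda\sin\beta)\Psi,\qquad q''=-\lambda\kappa\Psi-(x+\lambda\sin\beta)\Psi'.$$
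At an interior maximum with $q>1$, we would have $\kappa>0$, $\Psi<0$ and $\Psi'=2\kappa\Psi\sin\beta/\cos^2\beta<0$. Then $q''>0$, which is impossible. Also $q'(x_2)=x_2q(x_2)>0$, and $q\to1$ at the umbilic pole. The claim follows.

The graph reaches the axis, so Lemma 5 with $\gamma=2$ can never apply. Since $\mu\le4$ and $C\ge2\pi$ for large $n$, this gives
$$x_2\le60,\qquad 2\beta<C-u\quad\text{for }x>60. \tag{18}$$

*Step 3: the limit equation.* Let $\kappa_2=\kappa(x_2)=\lambda-g(u(x_2))$. By Step 2,
$$0<u(x_2)-C\le\kappa_2\le1/C.$$
Pass to a subsequence with $x_i\to\bar x_i$ and $C\kappa_2\to\epsilon\in[0,1]$. Choose arclength so that $s=x_2$ at the last maximum, and put $Z_n=\beta/\kappa_2$.

On bounded intervals around $x_2$ where $Z_n$ is bounded, the quantities β, $r-C$ and $x-s$ tend to $0$, while $\kappa_2g(r)\to c\epsilon$ and $m/r^2\to c+1$. By (17) and continuous dependence, $Z_n$ converges in $C^2_{\rm loc}$ to the maximal solution of
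$$Z''=BZ'-(c+1)Z,\qquad B=x+c\epsilon Z,\qquad Z(\bar x_2)=0,\quad Z'(\bar x_2)=1.$$
The zero at $\bar x_2$ is simple, so $\bar x_1<\bar x_2$. Put $y=x-\epsilon Z$ and $\psi=y'=1-\epsilon Z'$. Then
$$\psi'=B\psi-y. \tag{19}$$

To the right of $\bar x_2$ we have $Z\ge0$, and $\psi=\lim(1-q)\ge0$. On $(\bar x_1,\bar x_2]$, wherever $Z$ exists, we have $Z\le0$ and hence $y>0$. Integrating (19) backwards gives $\psi\ge0$ there too. Thus $|\epsilon Z|\le|x-\bar x_2|$ on both sides. So $B$ is locally bounded, and $Z$ exists on $[\bar x_1,\infty)$.

It follows that $Z(\bar x_1)=0$ and $Z'(\bar x_1)<0$. On $(\bar x_1,\infty)$, the function $y$ is positive and nondecreasing. By (19), ψ cannot vanish there, and $\psi(\bar x_1)\ge1$. Finally, (18) gives $2Z\le\int_{\bar x_2}^xZ$ for $x>60$, so
$$Z=O(e^{x/2}). \tag{20}$$

*Step 4: the contradiction.* We have $Z''(\bar x_1)=\bar x_1Z'(\bar x_1)\le0$ and $Z''(\bar x_2)=\bar x_2>0$. Let $x_3$ be the last zero of $Z''$ in $[\bar x_1,\bar x_2)$. Define
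$$\xi=Z''/\psi,\qquad \Omega=y\xi'/\psi-\xi.$$
Then $\Omega(x_3)\ge0$ and $\psi'=-\epsilon\xi\psi$. From $Z'''=BZ''-c\psi Z'$ and (19) we get $\xi'=y\xi/\psi-cZ'$. Also $(Z'/\psi)'=\xi/\psi$. These identities yield
$$\Big(\frac\xi y\Big)'=\frac{\psi\Omega}{y^2},\qquad \Omega'=\frac y\psi\Big(\Omega+(2-c)\xi+\frac{2\epsilon y\xi^2}\psi\Big).$$
Since $c<2$, Ω is positive to the right of $x_3$ as long as ξ is, and then $\xi/y$ increases. So $\xi>0$ and $\Omega>0$ for all $x>x_3$.

For $x\ge\bar x_2$, (19) now gives $(\psi\Omega)'\ge B\psi\Omega\ge x\psi\Omega$. Hence, for some $c'>0$,
$$x\xi'\ge y\xi'\ge\psi\Omega\ge c'e^{x^2/2},$$
and so $\xi\ge e^{x^2/3}$ for large $x$.

If $\epsilon=0$, then $\xi=Z''$, which contradicts (20). If $\epsilon>0$, then $\psi'=-\epsilon\xi\psi$ and $B=O(x)$ imply $B\psi\to0$. By (19), $\psi'\le-y(\bar x_2)/2<0$ for large $x$, which contradicts $\psi>0$. ∎
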